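# The Computational Power of Continuous-Variable Quantum Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Program logics for continuous-variable (CV) quantum computing reason about oscillators without a finite-dimensional cutoff, and measure cost by counting commands. We ask how much a polynomial number of such commands can compute. We prove that polynomial-size circuits of Gaussian and cubic phase gates, started in the vacuum and read by one homodyne measurement, decide every language in $\mathsf{BQP}^{\#\mathsf P}$. The standard CV gate set therefore has no efficient qubit simulation unless $\mathsf P^{\#\mathsf P}\subseteq\mathsf{BQP}$. With one feedback instruction, a displacement by a measured photon number, loop-free programs decide all of $\mathsf{PSPACE}$. We then give a cost model that removes this power. If each command is charged the logarithm of the photon number of its operands, programs of polynomial expected cost can be simulated efficiently on qubits, even when they contain loops.

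**Keywords:** continuous-variable quantum programs, cubic phase gate, counting complexity, cost models, finite-dimensional cutoffs.

## 1 Introduction

The standard instruction set for CV quantum computation goes back to Lloyd and Braunstein [3]. It consists of Gaussian gates and one nonlinear gate, usually the cubic phase gate. Two program logics for CV systems have recently appeared. Muroya and Henzinger [2] use this instruction set together with photon counting. Yu, Barthe, Gao, Ying and Zhou [1] allow general measurement feedback and loops, and prove bounds on expected cost.

The logic of [1] avoids finite-dimensional cutoffs and charges every command the same amount. Both choices raise one question: *can polynomially many standard CV commands do more than polynomially many qubit gates?* If not, an efficient translation to qubits exists and a command count is a true measure of efficiency. If so, neither holds.

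Bosonic computations with specially designed polynomial Hamiltonians can be extremely powerful [5], but such Hamiltonians cannot in general be compiled efficiently into the standard gates [6]. For the standard gates, polynomial energy gives no superpolynomial advantage [5, 8]. Without an energy promise there is an $\mathsf{EXPSPACE}$ upper bound [4], and an advantage has been argued to be plausible [7]. To our knowledge, no lower bound beyond $\mathsf{BQP}$ was known.

This paper shows that the advantage exists unless $\mathsf P^{\#\mathsf P}\subseteq\mathsf{BQP}$, and identifies a cost model that excludes it.

**Challenges.** Cubic gates multiply positions, so repeated squaring creates numbers with exponentially many digits. The first difficulty is that these digits are noise. Each fresh mode carries a vacuum fluctuation of order one, and a fixed Gaussian gate shrinks it only by a constant factor. We need a doubly exponential reduction.

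The second difficulty is reading the result. The useful digits lie in the middle of a huge number, and no gate performs rounding. We use two sources of discreteness: the periodicity of a phase, and the integrality of photon number.

**Contributions.** The classes and costs below are defined in Section 2.

- **Counting with the standard gates.** We construct doubly exponentially squeezed modes with linearly many gates. We use them to implement any phase gate given by an arithmetic circuit, and obtain our main result.

  > **Theorem A.** $\mathsf{BQP}^{\#\mathsf P}\subseteq\mathsf{CVBQP}$. In particular, uniform polynomial-size Gaussian and cubic circuits decide every language in $\mathsf{NP}$ and in $\mathsf{PP}$.

- **Polynomial space with linear feedback.** We add one instruction, which counts the photons in a mode and displaces another mode by the count. No classical computation is performed on the outcome.

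  > **Theorem B.** $\mathsf{PSPACE}\subseteq\mathsf{CVBQP}_{\rm cnt}$.

- **A cost that certifies efficiency.** The logarithmic cost is an unbounded predicate in the sense of [1], and it bounds the running time on qubits.

  > **Theorem C.** There is a qubit algorithm that takes a program $S$, a bound $C$ and $\varepsilon>0$, and runs in time $\mathrm{poly}(|S|,C,1/\varepsilon)$. If $S$ has expected logarithmic cost at most $C$, the algorithm accepts with the same probability as $S$, up to $\varepsilon$.

- **Consequences for verification.** Checking a Hoare triple for a loop-free CV program is $\#\mathsf P$-hard even with a constant gap. With the feedback instruction it is $\mathsf{PSPACE}$-hard.

Theorems A and B concern ideal gates and use doubly exponential energy. They are statements about the model, and do not propose a physical device.

**Organization.** Section 2 fixes the language. Sections 3 to 6 each open with a review of the known tools they use. Section 3 develops precise arithmetic on vacuum modes, and Sections 4, 5 and 6 prove Theorems A, B and C. Section 7 applies them to verification. Sections 8 and 9 discuss related work and open questions.

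## 2 Preliminaries

### 2.1 Modes and Gates

A mode has Hilbert space $L^2(\mathbb R)$, position $q$, momentum $p=-i\,d/dx$ and photon number $\hat n=(q^2+p^2-1)/2$. The vacuum is $g(x)=\pi^{-1/4}e^{-x^2/2}$. In the vacuum, $\Pr[|q|>B]\le e^{-B^2}$.

The Fourier gate is $(F\psi)(y)=(2\pi)^{-1/2}\int e^{-ixy}\psi(x)\,dx$. It fixes $g$ and commutes with $\hat n$. The operator
$$Fe^{icq}F^{-1}=e^{-icp}\tag{1}$$
translates position by $c$. We use the finite gate set
$$F^{\pm1},\qquad e^{\pm iq/2},\qquad e^{\pm iq_1q_2},\qquad e^{\pm iq^3/6}.$$
All but the last are Gaussian. A *circuit* is a sequence of these gates.

### 2.2 Programs and Their Costs

We work in a fragment of the language of [1]. Its instructions are the gates, reset of a mode to the vacuum, and
$$\mathbf{cnt}(a,z)\ \equiv\ \mathbf{bind}\bigl(M[a],\ N.\ e^{-iNp}[z]\bigr),\qquad M_N=|0\rangle\langle N|\quad(N\in\mathbb N).$$
This instruction counts the photons in $a$, leaves $a$ in the vacuum, and translates a different mode $z$ by the count. Instructions are combined by sequencing, conditionals and while loops. Guards are *sign tests* $\{1_{q\le0},1_{q>0}\}$.

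A program starts in the vacuum and ends with a sign test of mode 1. It accepts if the outcome is positive.

A *step* executes one instruction or test. The *unit cost* is the expected number of steps. For the *logarithmic cost*, a step is charged the expectation, just before the step, of
$$\Lambda=\sum_{\text{operand modes } i}\log_2(2+\hat n_i).$$
The expected logarithmic cost is the sum of these charges over all steps, each weighted by the probability that it is executed.

### 2.3 Complexity Classes

A language is in $\mathsf{CVBQP}$ if a classical polynomial-time algorithm maps each input to a circuit that decides it with error at most $1/3$. This is the Gaussian and cubic model of [4], with fixed gate parameters and homodyne readout. The class $\mathsf{CVBQP}_{\rm cnt}$ is defined in the same way from sequences of gates and $\mathbf{cnt}$ instructions. Both classes have polynomial unit cost. We write $\mathsf{BQEXP}$ for bounded-error quantum time $2^{\mathrm{poly}}$.

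We use two textbook facts [23].

- For each $c\in\#\mathsf P$, a polynomial-time map sends $w$ to a 3-CNF formula with exactly $c(w)$ satisfying assignments. The numbers of variables and clauses depend only on $|w|$.
- Deciding quantified 3-CNF formulas is $\mathsf{PSPACE}$-complete.

## 3 Precise Arithmetic on Vacuum Modes

### 3.1 Review of Exact Polynomial Updates

We name the position of a mode after the mode. If $f$ depends only on other modes, the *update* $z\mathrel{+}=f$ is the unitary that translates $z$ by $f$. A sequence of updates acts by a volume-preserving bijection of position space. It can therefore be analyzed as a classical program on real registers. A mode is *fresh* if it has not yet been used.

The next lemma combines exact gate decompositions [10] with the register technique of Ben-Or and Cleve [11].

**Lemma 3.1.** For each fixed polynomial $f$ with dyadic rational coefficients, $z\mathrel{+}=f$ is implemented exactly by $O(1)$ gates. It uses $O(1)$ helper modes, on which it acts as the identity. The same holds for the scaling $(x,y)\mapsto(2x,y/2)$ and its inverse.

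*Proof.* By (1), the gates give $z\mathrel{+}=\pm\frac12$ and $z\mathrel{+}=\pm x$. Adding modes together, applying a cubic gate and undoing the additions gives each phase on the right of
$$6xyz=(x+y+z)^3-(x+y)^3-(y+z)^3-(x+z)^3+x^3+y^3+z^3,$$
divided by 6. We obtain $e^{\pm ixyz}$, and hence $z\mathrel{+}=\pm xy$ for distinct modes.

Suppose that adding $\pm m$ to a mode is available. With a helper $w$, the sequence
$$z\mathrel{-}=xw;\quad w\mathrel{+}=m;\quad z\mathrel{+}=xw;\quad w\mathrel{-}=m$$
equals $z\mathrel{+}=xm$. Taking $m=\frac12$ gives $z\mathrel{+}=x/2$. The same sequence with $w/2$ in place of $xw$ gives $z\mathrel{+}=m/2$. Induction yields all monomials, and then all $f$.

Finally, $x\mathrel{+}=ty;\ y\mathrel{-}=x/t;\ x\mathrel{+}=ty$ maps $(x,y)$ to $(ty,-x/t)$. Applying this with $t=-1$ and then $t=2$ gives the scaling. ∎

From now on, updates are those of Lemma 3.1.

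### 3.2 Doubly Exponential Squeezing

We keep a small number $v$ in one mode and an approximate inverse $u$ in another. The value of $v$ is random. What matters is that $u$ matches the value that $v$ actually has.

**Lemma 3.2 (Quiet modes).** Let $B\ge1$ be a power of two and let $k,m\ge1$. There is an explicit sequence of $O(k+m+\log B)$ updates on fresh modes with the following property. If all initial positions have absolute value at most $B$, then $m$ designated modes end with absolute value at most $2^{-2^k}$.

*Proof.* Call a pair of registers $(u,v)$ *good* if
$$0<v\le(4B)^{-6},\qquad |uv-1|\le2Bv .$$

*A first good pair.* Let $2^{-c}=(4B)^{-6}/2$. Scaling a fresh mode, adding 1 and scaling again produces, with $O(c)$ updates,
$$v=2^{-c}+2^{-3c}\omega_1,\qquad u=2^c+\omega_2,$$
where $|\omega_1|,|\omega_2|\le B$. Then $0.9\cdot2^{-c}\le v\le1.1\cdot2^{-c}$ and $|uv-1|\le1.1B\,2^{-c}$. So the pair is good.

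*Squeezing with a good pair.* Apply $x\mathrel{+}=uy$ and then $y\mathrel{-}=vx$. The new value of $y$ is $(1-uv)y-vx$. Its absolute value is at most $3Bv\max(|x|,|y|)$, in terms of the old values. Apply this operation along a binary tree of depth four to 16 fresh modes. The result is a mode $a$ with
$$|a|\le(3Bv)^4B\le v^3.\tag{2}$$
The pair $(u,v)$ is unchanged and can be reused.

*The next pair.* Take $a$ as in (2) and a fresh mode with position $\omega$. Two updates produce
$$v'=a+v^2,\qquad u'=\omega+u^2(1+e+e^2),\qquad\text{where } e=1-u^2v'.$$
The second is a fixed polynomial in $u$ and $v'$.

We have $|v'/v^2-1|\le v$, so $v^2/2\le v'\le2v^2$. Since $1-e=(uv)^2(v'/v^2)$,
$$|e|\le(1+2Bv)^3-1\le8Bv .$$
Hence $|e|^3\le512B^3v^3\le v^2/2\le v'$. The identity $u'v'-1=\omega v'-e^3$ now gives $|u'v'-1|\le(B+1)v'$. So $(u',v')$ is good.

Each round takes $O(1)$ updates and satisfies $2v'\le(2v)^2$. After $k$ rounds, $v\le2^{-2^k}$. Apply (2) a further $m$ times. ∎

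### 3.3 Evaluating Arithmetic Programs

An *arithmetic program* is a list of instructions, each producing a real number. An instruction does one of the following:

- reads an input, or writes the constant $\frac12$;
- adds, subtracts or multiplies two earlier values;
- applies the test $\operatorname{pos}(t)=1_{t>0}$ to an earlier value.

A run is *$r$-regular* if every input has absolute value at most $2^{2^r}$ and every tested value satisfies $2^{-r}\le|t|\le2^r$.

Arithmetic programs simulate Boolean circuits. By repeated squaring, they compute $2^{\pm j}$ in $O(\log j)$ instructions. They also perform *binary search*. For a non-integer $t$ with $|t|<2^k$, a program of length $O(k)$ finds $\lfloor t\rfloor$ and its parity. Each value it tests differs from $t$ by an integer and has absolute value at most $2^{k+1}$.

Tests will be replaced by iterates of $\sigma(t)=t(3-t^2)/2$. This map is odd and increases from $0$ to $1$ on $[0,1]$. It satisfies $\sigma(t)\ge11t/8$ on $[0,\frac12]$, and $1-\sigma(t)\le\frac32(1-t)^2$ on $[0,1]$. Consequently:

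$$\text{for }2^{-j}\le|t|\le1,\quad O(j+k)\text{ iterations of }\sigma\text{ give }\operatorname{sign}(t)\text{ within }2^{-2^k}.\tag{3}$$

**Lemma 3.3 (Evaluation).** Given an arithmetic program of length $s$, an integer $r\ge1$ and a power of two $B\ge1$, one can construct a sequence of updates in time $\mathrm{poly}(s,r,\log B)$ with the following behavior. It prepares ancillas and then executes the instructions in order, each into its own mode. An input is accessed only by adding it to a mode.

Suppose the ancillas start with absolute value at most $B$ and the run is $r$-regular up to instruction $j$. Then the first $j$ values are stored with error at most $2^{-2^r}$.

*Proof.* Put $M=2^{2^r}$, $M_j=M^{2^j}$ and $\delta=M_s^{-3}M^{-2}$. Suppose every instruction is executed with an additive error of at most $\delta$. We claim that after $j$ instructions the exact values are bounded by $M_j$, and the errors by $\delta M_j^3$.

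These error bounds are at most $M^{-2}\le2^{-r-1}$. Tests therefore see the correct sign. A ring operation turns an error bound $\eta$, with $\delta\le\eta\le1$, into at most
$$(2M_j+1)\eta+\delta\le M_j^3\eta .$$
This proves the claim by induction. Note that $\log\log(1/\delta)=O(r+s)$.

Now replace each $\operatorname{pos}(t)$ by $\frac12\bigl(1+\sigma^{\circ h}(2^{-r-1}t)\bigr)$. By (3), some $h=O(r+s)$ makes the error at most $\delta$ whenever $2^{-r-1}\le|t|\le2^{r+1}$. We obtain a test-free program of polynomial length, which reproduces the original values within $M^{-2}$.

Apply the claim again to this new program, with its own tolerance $\delta'$. By Lemma 3.2, polynomially many updates prepare one mode of absolute value at most $\delta'$ for each instruction. Execute each instruction by adding its result to its mode. The total error is at most $2M^{-2}\le M^{-1}$. ∎

**Lemma 3.4.** A program of length $\mathrm{poly}(k)$, without inputs or tests, computes $\pi$ within $2^{-2^k}$.

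*Proof.* The Gauss–Legendre iteration of Salamin and Brent [12, 13] reaches half this error in $k+O(1)$ rounds. Besides ring operations, it uses only square roots and a reciprocal of numbers in $[\frac15,\frac45]$.

For $t\in[\frac18,1]$, iterate $y\mapsto y(3-ty^2)/2$ from $y=1$. This applies $\sigma$ to $y\sqrt t$, so by (3) the iterates converge doubly exponentially to $t^{-1/2}$. Both $\sqrt t$ and $1/t$ follow by multiplication. Each round is Lipschitz with constant $2^{O(k)}$, so $O(k)$ inner iterations suffice. ∎

## 4 Counting with Gaussian and Cubic Gates

### 4.1 Review of Kronecker Substitution

Counting problems can be encoded in the digits of integers with short arithmetic programs [14, 15]. We use the following form of this idea.

Let $\varphi$ be a 3-CNF formula with variables $x_1,\dots,x_n$ and clauses $1,\dots,m$. Let $\alpha_{i,b}$ be the sum of $8^j$ over the clauses $j$ containing the literal that $x_i=b$ makes true. Put $\tau=4\sum_{j=1}^m8^j$ and
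$$G_\varphi(Y,Z)=\prod_{i=1}^n\bigl(Y^{\alpha_{i,0}}+Z^{2^{i-1}}Y^{\alpha_{i,1}}\bigr)\prod_{j=1}^m\bigl(1+Y^{8^j}\bigr)\bigl(1+Y^{2\cdot8^j}\bigr).$$
Identify an assignment $x$ with the integer $\sum_ix_i2^{i-1}$.

**Lemma 4.1.** The coefficient of $Y^\tau$ in $G_\varphi$ is $\sum_x\varphi(x)Z^x$. Moreover, $G_\varphi(1,1)=2^n4^m$.

*Proof.* A term of the expansion chooses an assignment and, for each clause, a slack in $\{0,1,2,3\}$. The $j$-th octal digit of its $Y$-exponent is the slack plus the number of true literals in clause $j$. This is at most 6, so there are no carries. Exactly one slack makes the digit 4 if the clause is satisfied, and none does otherwise. ∎

### 4.2 Phase Gates

Write $\Omega$ for the vacuum on a set of ancillas.

**Lemma 4.2 (Phase gates).** Let an arithmetic program of length $s$ compute $f$. Let $\mathcal I$ be the set of inputs on which its run is not $r$-regular. In time $\mathrm{poly}(s,r,\log(1/\varepsilon))$ one can construct a circuit $U$ such that
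$$\bigl\|U(\psi\otimes\Omega)-(e^{if(q)}\psi)\otimes\Omega\bigr\|\le\varepsilon+2\,\|1_{\mathcal I}(q)\psi\|$$
for every unit vector $\psi$ of the input modes and any other system.

*Proof.* Increasing $r$ only shrinks $\mathcal I$, so assume $2^{-2^r}\le\varepsilon/2$. Run the updates of Lemma 3.3, apply $e^{iq}$ to the output mode, and undo all the updates.

The resulting unitary is exactly multiplication by $e^{i\tilde f(x,\omega)}$. Here $\tilde f(x,\omega)$ is the computed output for input positions $x$ and initial ancilla positions $\omega$. If $x\notin\mathcal I$ and all $|\omega_i|\le B$, then $|\tilde f(x,\omega)-f(x)|\le\varepsilon/2$.

The number of ancillas is polynomial in $s$, $r$ and $\log B$. So a polynomially large $B$ makes the norm of $\Omega$ outside $\{\max_i|\omega_i|\le B\}$ at most $\varepsilon/4$. On the exceptional sets the two phase factors differ by at most 2. ∎

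The value of $f$ may be doubly exponentially large. The gate depends only on its residue modulo $2\pi$.

### 4.3 A Qubit Encoded in the Vacuum

Fix a power of two $L\ge2$. Put $b(y)=\lfloor Ly\rfloor\bmod2$, and define
$$|\beta\rangle_L=\sqrt2\;1_{b(y)=\beta}\;g(y),\qquad\beta\in\{0,1\}.$$
The reflection $y\mapsto-y$ exchanges the two supports, so these vectors are orthonormal. Moreover,
$$|+\rangle_L=g,\qquad|-\rangle_L=(-1)^{b}g .$$
The vacuum is therefore already a code state. We show that diagonal gates can be performed in position, and one further gate in momentum.

**Lemma 4.3.** Each of the following acts on all code states with error $O(\sqrt{k/L})$ in norm, by a circuit with vacuum ancillas whose size is polynomial in $s$ and $L$:

1. a diagonal gate $e^{if(\beta_1,\dots,\beta_k)}$ on $k$ qubits, where $f$ has a test-free arithmetic program of length $s$;
2. the Hadamard gate, up to a global phase (here $k=1$).

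*Proof.* (1) Multiplication by $e^{if(b(y_1),\dots,b(y_k))}$ acts on code states exactly as the required gate. Compute each $b(y_i)$ by binary search, and take $2^r=2L^2$. The run is regular unless some $|y_i|\ge L$, or some $Ly_i$ is within $2^{-r}$ of an integer.

In a code state, each position has marginal density at most $2g^2$. So the irregular set has probability $O(k/L^2)$, and Lemma 4.2 applies.

(2) It suffices to implement $V=|+\rangle\langle+|+i|-\rangle\langle-|$, because $\operatorname{diag}(1,i)\,V\operatorname{diag}(1,i)$ is $e^{i\pi/4}$ times the Hadamard gate.

The vector $Fg=g$ has norm at most $e^{-L^2/8}$ outside $|y|\le L/2$. For the other basis vector, expand
$$(-1)^{b(y)}=\sum_{j\text{ odd}}\frac{2}{\pi ij}\,e^{i\pi jLy}.$$
The terms with $|j|>L$ have mean square $O(1/L)$ over a period. Dropping them changes $|-\rangle_L$ by $O(L^{-1/2})$ in norm.

The Fourier transform of what remains is a combination of at most $L+1$ translates of $g$. The coefficients have modulus below 1, and the centers satisfy $\pi L\le|y|\le\pi L^2$. Hence $F|-\rangle_L$ has norm $O(L^{-1/2})$ outside $2L\le|y|\le4L^2$.

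It follows that $F^{-1}e^{if(q)}F$, with $f(y)=\frac\pi2\operatorname{pos}(y^2-L^2)$, acts as $V$ up to error $O(L^{-1/2})$. On both regions above, the test is regular for some $r=O(\log L)$. Lemmas 3.4 and 4.2 finish the proof. ∎

### 4.4 Proof of Theorem A

Consider a uniform polynomial-size qubit circuit with an oracle for $c\in\#\mathsf P$. Let $\varphi_w$ be the formula for a query $w$, with $n$ variables and $m$ clauses.

An oracle call adds $c(w)$ to an $(n+1)$-bit register, or subtracts it. Conjugating by the quantum Fourier transform on that register turns it into the diagonal gate
$$|w,h\rangle\longmapsto e^{\pm2\pi i\,c(w)h/2^{n+1}}|w,h\rangle,\qquad0\le h<2^{n+1}.\tag{4}$$
We may therefore assume that the circuit consists of Hadamard gates, controlled phases with angles $\pm2\pi/2^j$, and gates (4). Lemmas 3.4 and 4.3 handle the first two kinds.

For (4), let $Y=2^\lambda$ with $\lambda\ge n+1$, and put
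$$f(w,h)=2\pi\cdot G_{\varphi_w}(Y,1)\,Y^{-\tau}\cdot h\,2^{-n-1}.$$
Write $G_{\varphi_w}(Y,1)=\sum_jc_jY^j$. By Lemma 4.1, the terms contribute to $f$ as follows:

- those with $j>\tau$ contribute an integer multiple of $2\pi$;
- the term $j=\tau$ contributes $2\pi c(w)h/2^{n+1}$;
- those with $j<\tau$ contribute at most $2\pi\,2^{n+2m-\lambda}$ in total.

So a polynomially large $\lambda$ makes $e^{\pm if}$ exponentially close to (4).

The number $f/\pi$ has a test-free program of polynomial length. Indeed, a Boolean circuit computes the binary digits $\alpha^{(j)}$ of each exponent $\alpha=\alpha_{i,b}$ from $w$, and
$$Y^\alpha=\prod_j\bigl(1+\alpha^{(j)}(Y^{2^j}-1)\bigr).$$
Since $|f|\le2^{2^{\mathrm{poly}}}$, Lemma 3.4 supplies $\pi$ accurately enough to change $f$ by an exponentially small amount. Lemma 4.3 now implements (4).

Start from the vacuum, which encodes $|+\rangle$ on every qubit, and apply Hadamard gates to reach $|0\cdots0\rangle$. Simulate the gates in turn, using fresh ancillas for each. Norm errors add under composition of unitaries, so a polynomially large $L$ makes the total error at most $1/100$.

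Finally, let $y$ be the mode holding the output qubit, and let $z$ be mode 1, which we keep fresh until now. Use Lemma 4.2, as in Lemma 4.3(1), to apply the phase $4(2b(y)-1)z$. Then apply $F$ to $z$. By (1), this translates the vacuum of $z$ by $+4$ or $-4$ according to the output bit. The sign test reads the bit with error at most $e^{-16}$. ∎

*Remark.* With the phase $4b(y)z$, the output mode is instead the vacuum or a coherent state of mean photon number 8. So the theorem also holds with photon-counting readout.

## 5 Polynomial Space from Measurement Feedback

### 5.1 Review of Arithmetic with Rounding

Bertoni, Mauri and Sabadini showed that unit-cost arithmetic with integer division captures polynomial space [15]. We need a version in which every rounding is unambiguous, so we include a proof. Write $[t]$ for the nearest integer to $t$.

**Lemma 5.1.** A quantified 3-CNF formula can be converted in polynomial time into a program that outputs its truth value. The program uses the constant $\frac12$, ring operations, and roundings $[t]$ in which $t$ is always within $\frac14$ of an integer.

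*Proof.* We use two operations.

*Digits.* Let $G=\sum_jc_jY^j$, where $Y$ is a power of two and the $c_j$ are nonnegative integers with $\sum_jc_j\le Y/4$. Then
$$c_j=[GY^{-j}]-Y\,[GY^{-j-1}],$$
and both roundings are allowed.

*Small remainders.* Let $\mu=2^a-2^b$ with $a>b\ge0$. Suppose the integer $A\ge0$ has remainder at most $\mu/8$ modulo $\mu$. The first $J$ factors of
$$1/\mu=2^{-a}\prod_{j\ge0}\bigl(1+2^{(b-a)2^j}\bigr)$$
give an approximation $\nu$ with error at most $2^{-2^J}$. If $2^{2^J}\ge8A$, the rounding $[A\nu]$ is allowed and the remainder equals $A-\mu[A\nu]$.

Represent a Boolean function of $k$ variables, with truth table $t_0,\dots,t_{K-1}$ and $K=2^k$, by the integer $\sum_jt_jZ_k^{\,j}$. The bases are
$$Z_0=2,\qquad Z_k=Z_{k-1}^{\,8\cdot4^k}.$$
Thus $\log_2Z_n=2^{O(n^2)}$.

By Lemma 4.1, the representation of the matrix $\varphi$ is a digit of $G_\varphi(Y,Z_n)$, where $Y=4\cdot2^n4^mZ_n^{2^n}$. Negation is subtraction from $\prod_{i<k}(1+Z_k^{2^i})$. It remains to eliminate a universal quantifier on the last variable $x_k$.

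Put $W=Z_{k-1}$, $Y=W^{4K}$ and $Z=Y^{2K}=Z_k$. Let $A=\sum_jt_jZ^j$. Then
$$A\equiv\sum_it_iY^i\pmod{Z-Y},\qquad Y^{K-1}A\equiv\sum_jt_jW^jY^{K-1-j}\pmod{YZ-W}.$$
Both right-hand sides are at most $KY^{K-1}\le Z/16$, and both moduli are at least $Z/2$. So both are small remainders and can be computed. Their product is
$$\sum_{i,j}t_it_jW^j\,Y^{K-1+i-j}.$$
As a polynomial in $Y$, its coefficients sum to at most $K^2W^{K-1}\le Y/4$. Its digit at position $K-1+K/2$ is $\sum_{j<K/2}t_jt_{j+K/2}W^j$. This is the representation of the universally quantified function.

After $n$ eliminations we have the truth value. All numbers are at most $2^{2^{\mathrm{poly}}}$ and all exponents have polynomially many bits, so the program has polynomial length. ∎

### 5.2 Rounding by Counting Photons

Let $\xi$ be a register and $a$ a fresh mode. Consider
$$a\mathrel{+}=\xi;\quad\mathbf{cnt}(a,z).$$
For each position $\xi$, the mode $a$ is in a coherent state. On the remaining modes, the Kraus operator for outcome $N$ is therefore multiplication by $e^{-\xi^2/4}(\xi/\sqrt2)^N/\sqrt{N!}$, followed by $z\mathrel{+}=N$.

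Such operators, together with updates, act on the joint distribution of positions as a classical random process. In that process, $N$ is Poisson with mean $\xi^2/2$. The count is an exact integer, and adding it to $z$ is exactly how Lemma 3.3 reads an input. We may thus extend arithmetic programs by Poisson samples and treat the samples as inputs.

*Proof of Theorem B.* We implement each rounding $[t]$ of Lemma 5.1.

Suppose $|t|\le A^{3/2}$, where $A=2^e$ with $e\ge12$ is known in advance. Sample $N$ with $\xi=2A+t/(2A)$. The ideal mean is
$$\xi^2/2=2A^2+t+\frac{t^2}{8A^2}\le4A^2 .$$
Assume that the error in the stored $\xi$ changes the mean by at most 1. By Chebyshev's inequality, $N$ is within $A^{5/4}/2$ of its mean except with probability $20A^{-1/2}$. In that case the round *succeeds*, and $t'=t-(N-2A^2)$ satisfies
$$|t'|\le A/8+1+A^{5/4}/2\le A^{5/4}.$$
Since $t-t'$ is an integer, it remains to round $t'$. We can repeat with $e'=\lceil5e/6\rceil\le11e/12$.

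Initially $e\le2^{\mathrm{poly}}$. Hence the total number of rounds, over all roundings, is bounded by a polynomial $R$. Stop each rounding when $e$ falls below $e_0$, where $e_0=O(\log R)$ is chosen with $e_0\ge12$ and $20R\,2^{-e_0/2}\le1/10$.

The residual $t'$ is then polynomially bounded and within $\frac14$ of an integer. Binary search on $t'+\frac12$ rounds it, testing only values of absolute value at least $\frac14$. Adding back the integers $N-2A^2$ gives $[t]$.

Choose a polynomially large $r$ for which three conditions hold:

- the samples from successful rounds are at most $2^{2^r}$;
- the binary searches that follow successful rounds are $r$-regular;
- an error of $2^{-2^r}$ in any $\xi$ changes the mean by at most 1.

Compile the program by Lemma 3.3. Choose $B$ so that its ancillas all start in $[-B,B]$ with probability at least $9/10$.

On that event, as long as all earlier rounds have succeeded, Lemma 3.3 guarantees the assumed accuracy of the next $\xi$. So all rounds succeed, and the computation is correct, with overall probability at least $4/5$. Store the truth value minus $\frac12$ in mode 1 and test its sign. ∎

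The instruction $\mathbf{cnt}(a,z)$ equals the unitary $e^{-i\hat n_ap_z}$ followed by a reset of $a$. The proof never reuses $a$. Theorem B therefore also holds for measurement-free circuits with this one additional gate.

## 6 A Logarithmic Cost Predicate

### 6.1 Review of the Zak Decomposition

The Zak transform [18] splits a mode into a finite-dimensional system and a gauge system. The splitting underlies GKP codes [19, 20], and was used to simulate polynomial-energy circuits in [8].

Let $D=2^d$, $\ell=\sqrt{2\pi/D}$ and $I=[-\ell/2,\ell/2)$. Represent $\mathbb Z_D$ by $\{-D/2,\dots,D/2-1\}$. Define
$$(\mathcal Z\psi)(j,u,v)=\ell^{-1/2}\sum_{k\equiv j\ (\mathrm{mod}\ D)}\psi(k\ell+u)\,e^{-ik\ell v},\qquad j\in\mathbb Z_D,\quad u,v\in I.$$
By Parseval's identity in $v$, this is a unitary from $L^2(\mathbb R)$ onto $\mathbb C^D\otimes L^2(I^2)$. Poisson summation gives
$$(\mathcal ZF\psi)(j,u,v)=e^{iuv}\,D^{-1/2}\sum_{j'\in\mathbb Z_D}e^{-2\pi ijj'/D}\,(\mathcal Z\psi)(j',-v,u).\tag{5}$$
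So $F$ is exactly the discrete Fourier transform tensored with a gauge unitary.

Let $\bar q$ be $\ell$ times the residue modulo $D$ of the nearest integer to $q/\ell$. Under $\mathcal Z$, a function $f(\bar q)$ acts as $f(\ell j)$ on $\mathbb C^D$ and trivially on the gauge. Let $\mathcal R$ be the channel that applies $\mathcal Z$ to every mode and discards the gauges.

### 6.2 Simulation on Qubits

View each instruction or test as a channel $\mathcal E$, with the outcome of a test stored classically.

**Lemma 6.1.** For each $\mathcal E$ there is a channel $\tilde{\mathcal E}$, on $d$ qubits per mode, with the following properties. It can be implemented to accuracy $\eta$ in time $\mathrm{poly}(d,1/\eta)$. If the operand modes of a state $\rho$ are supported on $\hat n\le E$, where $E\ge1$, then
$$\|\mathcal R\mathcal E(\rho)-\tilde{\mathcal E}\mathcal R(\rho)\|_1=O(E\ell^{1/3}).$$

*Proof.* Purify $\rho$ to $\psi$. On each operand mode, $\|q\psi\|$ and $\|p\psi\|$ are $O(\sqrt E)$. Put $R=\ell^{-1/3}$. For large $d$, we have $|q-\bar q|\le\ell/2$ on $|q|\le R$. Also,
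$$\|1_{|q|>R}\psi\|=O(\sqrt E\,\ell^{1/3}).\tag{6}$$

*Fourier gates.* These are simulated exactly, by (5).

*Diagonal gates.* Replace $f(q)$ by $f(\bar q)$. On $|q|\le R$ the phase changes by $O(R^2\ell)=O(\ell^{1/3})$, and (6) bounds the rest. The same estimate holds for $f=cq^2$ with $|c|\le1$. It uses only the second moments of $\psi$.

*Sign tests.* Replace $1_{q>0}$ by $1_{\bar q>0}$. These differ only on $|q|\le\ell/2$ and on $|q|>R$. The position density is bounded by $2\|\psi\|\|p\psi\|$, so the first set carries norm $O(E^{1/4}\ell^{1/2})$.

*Resets.* Keeping only the term $k=j$ in $\mathcal Zg$, and applying the mean value theorem in $u$ and $v$, shows that $\mathcal Zg$ is within $O(\ell)$ of a product vector. Its first factor is proportional to $\sum_jg(j\ell)|j\rangle$. This state can be prepared efficiently [21]. Let $\tilde{\mathcal E}$ discard the $d$ qubits and prepare it.

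*Feedback.* By (1), $\mathbf{cnt}(a,z)$ is $F_z\,e^{i\hat n_aq_z}F_z^{-1}$ followed by a reset of $a$. Replacing $q_z$ by $\bar q_z$ costs at most $E\ell$, plus the tail (6). For each value of $\bar q_z$, the remaining operation is a rotation $(e^{i\phi\hat n_a})^4$ with $0\le\phi<\pi/2$. We use the standard factorization
$$e^{i\phi(\hat n+1/2)}=e^{i\tan(\phi/2)q^2/2}\;e^{i\sin(\phi)p^2/2}\;e^{i\tan(\phi/2)q^2/2}.$$
Each factor multiplies $\langle q^2+p^2\rangle$ by at most 3. The estimates for diagonal and Fourier gates therefore apply to all twelve factors. The gauge unitaries do not depend on $\bar q_z$, and the errors for different values of $\bar q_z$ are orthogonal. The scalar $e^{-2i\phi}$ is a diagonal gate on $z$.

All the resulting qubit operations are Fourier transforms, measurements, Gaussian state preparations, or diagonal phases computable in polynomial time from $d$-bit integers. ∎

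*Proof of Theorem C.* Let $\mathcal S$ be the channel that executes one step, acting on the classical control location and the modes. Halted configurations stay fixed and cost nothing. Let $\tilde{\mathcal S}$ be the corresponding qubit channel from Lemma 6.1.

Write $\rho_t=\mathcal S^t(\rho_0)$ and $c_t=\operatorname{Tr}(\Lambda\rho_t)$, with $\Lambda$ chosen according to the control location. By assumption, $\sum_tc_t\le C$.

Every step costs at least 1. So the program is still running after $T=\lceil8C/\varepsilon\rceil$ steps with probability at most $\varepsilon/8$.

Let $\Pi$ project onto the configurations in which all current operands have $\hat n\le E$. Since $1-\Pi\le\Lambda/\log_2E$, the gentle measurement inequality gives
$$\|\rho_t-\Pi\rho_t\Pi\|_1\le2\sqrt{c_t/\log_2E}.$$
Channels contract the trace norm. Telescoping, Lemma 6.1 and Cauchy–Schwarz therefore give
$$\|\mathcal R\mathcal S^T(\rho_0)-\tilde{\mathcal S}^T\mathcal R(\rho_0)\|_1\le\sum_{t<T}\|(\mathcal R\mathcal S-\tilde{\mathcal S}\mathcal R)(\rho_t)\|_1\le4\sqrt{\frac{TC}{\log_2E}}+O(TE\ell^{1/3}).$$

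Take $\log_2E=\lceil(32/\varepsilon)^2TC\rceil$, which makes the first term at most $\varepsilon/8$. Some $d=O(\log E+\log(|S|T/\varepsilon))$ makes the second term at most $\varepsilon/8$. It also bounds the error $O(|S|\ell)$ in the initial state by $\varepsilon/8$.

Run $T$ steps of $\tilde{\mathcal S}$, with total implementation error at most $\varepsilon/8$. Reject if the program has not halted. Both $T$ and $d$ are polynomial in $|S|$, $C$ and $1/\varepsilon$. ∎

The hypothesis of Theorem C can be established by the potential method of [1]. Suppose a positive closed form $P$, one for each control location, satisfies $P\sqsupseteq\Lambda+\mathcal S^\dagger(P)$. Trace duality gives
$$\operatorname{Tr}(P\rho_t)\ge c_t+\operatorname{Tr}(P\rho_{t+1}).$$
The logarithmic cost is therefore at most $\operatorname{Tr}(P\rho_0)$. This is the loop rule of [1] with $\Lambda$ in place of the constant charge.

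**Corollary 6.2.**

1. Uniform polynomial-size sequences of gates and $\mathbf{cnt}$ instructions whose mean photon numbers stay below $2^{\mathrm{poly}}$ decide only languages in $\mathsf{BQP}$.
2. $\mathsf{CVBQP}_{\rm cnt}\subseteq\mathsf{BQEXP}$.

*Proof.* (1) By Jensen's inequality, the logarithmic cost is polynomial.

(2) Replace each counted mode by a fresh one, so that the program is unitary. In the Heisenberg picture, an instruction either exchanges quadratures up to sign, or adds to them one of
$$\pm\tfrac12,\qquad\pm q',\qquad\pm q^2/2,\qquad(q_a^2+p_a^2-1)/2 .$$
After $t$ instructions, each quadrature still in use is thus a polynomial in the initial quadratures. Its degree is at most $2^t$, and the absolute values of its coefficients sum to $2^{2^{O(t)}}$.

A monomial of degree $k$ maps the vacuum to a vector of norm at most $(2k)^{k/2}$. So the mean photon numbers are at most $2^{2^{O(t)}}$, and the logarithmic cost is $2^{O(t)}$. Apply Theorem C. ∎

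## 7 Case Study: Verifying Loop-Free Programs

At zero cost, the logic of [1] calls $\{P\}\,S\,\{Q\}$ valid if $\operatorname{Tr}(P\rho)\ge\operatorname{Tr}(Q\,[\![S]\!](\rho))$ for all $\rho$. Let $S$ reset all modes and then run a sequence of instructions, and let $Q=1_{q_1>0}$. Then $\{\alpha I\}\,S\,\{Q\}$ is valid exactly when the acceptance probability is at most $\alpha$. Theorems A and B give the following.

**Corollary 7.1.** Consider the problem of distinguishing validity at $\alpha=1/3$ from invalidity at $\alpha=3/5$.

1. It is hard for $\mathsf P^{\#\mathsf P}$ when $S$ uses only resets and Gaussian and cubic gates.
2. It is hard for $\mathsf{PSPACE}$ when $S$ may also use $\mathbf{cnt}$.

For qubit circuits, the same gap problem is solvable in quantum polynomial time. Hence a polynomial-time translation of loop-free CV programs into qubit circuits, preserving acceptance probabilities within $1/10$, would imply $\mathsf P^{\#\mathsf P}\subseteq\mathsf{BQP}$. With $\mathbf{cnt}$ it would imply $\mathsf{PSPACE}=\mathsf{BQP}$.

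This applies to every encoding, including Fock truncations and position grids. It supports the decision in [1] to reason without a cutoff. It also shows that a polynomial unit-cost bound should not be read as efficiency. A polynomial logarithmic-cost bound can be read that way, by Theorem C.

## 8 Related Work

**Logics for CV programs.** The language and the treatment of cost as a predicate come from [1]. The language of Muroya and Henzinger [2] contains Gaussian gates, cubic gates and photon counting. A displacement proportional to a count is one of their basic examples, so our lower bounds use only primitives already present in these logics.

**Bosonic complexity.** Chabaud, Joseph, Mehraban and Motamedi [4] introduced the complexity classes and proved the $\mathsf{EXPSPACE}$ bound. Upreti and Chabaud [7] gave classical simulations based on energy cutoffs. Chabaud et al. [5] obtained lower bounds from $\mathsf{NP}$ up to tower time for other gate sets. They also showed that cubic gates generate doubly exponential energy, and placed exponential-energy cubic circuits in $\mathsf{PP}$. Theorem A turns that energy growth into computational power, and Corollary 6.2 lowers the $\mathsf{PP}$ bound to $\mathsf{BQP}$ for our gate set.

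Brenner, Caha, Coiteux-Roy and Koenig [9] factor integers using arithmetic on oscillator positions. The decomposition used for Theorem C follows Maltesson et al. [8]. Our analysis needs only an expected logarithm of the energy, and covers loops and photon counting.

**Unit-cost arithmetic.** Unit-cost multiplication, combined with bitwise operations [16] or with division [15], reaches $\mathsf{PSPACE}$. Allender et al. [14] proved that finding a digit of an integer given by an arithmetic circuit is $\#\mathsf P$-hard. Lemmas 4.1 and 5.1 are versions of these ideas, and logarithmic cost is the classical remedy [17]. The sensitivity of interference to a phase modulo $2\pi$ is familiar from modular variables [22].

Our contribution is to show that fixed CV gates acting on the vacuum realize this arithmetic. The ingredients are the squeezing recursion, the encoding of a qubit in the vacuum, and rounding by photon counting.

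## 9 Conclusions and Future Work

We have proved
$$\mathsf{BQP}^{\#\mathsf P}\subseteq\mathsf{CVBQP}\subseteq\mathsf{CVBQP}_{\rm cnt}\subseteq\mathsf{BQEXP},\qquad\mathsf{PSPACE}\subseteq\mathsf{CVBQP}_{\rm cnt}.$$
Programs of polynomial expected logarithmic cost remain within $\mathsf{BQP}$.

These bounds do not identify either CV class exactly. In particular, we do not know whether $\mathsf{CVBQP}\subseteq\mathsf{PSPACE}$, or whether photon-counting feedback strictly increases the power of the model. On the verification side, the next step is to synthesize potentials for the logarithmic cost automatically.
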